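\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\def\op#1{\ensuremath{\mathtt{#1}}}

\begin{document}

\title{Fully Persistent Strings in Linear Space\\ and Optimal Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  We study strings that keep all of their versions: any version may be
  read at any position, and any version may be edited, by inserting,
  deleting or replacing a symbol, to produce a new one.  We give a
  deterministic data structure that stores $n$ versions in $O(n)$
  words.  It reads a symbol from a version of length $m$ in $O(\lg m /
  \lg \lg m)$ worst-case time, and edits such a version in $O(\lg m /
  \lg \lg m)$ amortized time.  The query time is optimal, and was
  previously attained in linear space only when all edits are known in
  advance.  Compared with path copying, the standard online solution,
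  we save a factor of $\Theta(\lg m)$ in space and a factor of
  $\Theta(\lg \lg m)$ in time.  We also obtain linear space and $O(\lg
  n / \lg \lg n)$ time for fully persistent strings with rank and
  select, for fully persistent order statistic sets, and for path
  selection in trees that grow by adding leaves.
\end{abstract}

\section{Introduction}

Finding the $i$-th element of a list that undergoes insertions and
deletions is a classical problem, whose textbook solution is a
balanced tree augmented with subtree sizes~\cite{CLRS}.  Our subject
is the \emph{fully persistent} form of this problem, in which no
update destroys anything.  We keep a collection of \emph{versions},
each version $v$ representing a string $S(v)$, and initially there is
one version, representing the empty string.  The query
$\op{access}(v,i)$ returns $S(v)[i]$.  An \emph{edit} names any
existing version $v$ and a position in $S(v)$, and creates a child of
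$v$ whose string is obtained by inserting, deleting or replacing one
symbol at that position.  The versions thus form a \emph{version
  tree}.  The \emph{fully persistent string problem} is to support an
arbitrary online sequence of edits and queries.

The problem arises in version control, in editors with branching undo
histories, and in storing collections of related genomes~\cite{BG}.
It is also the problem of implementing the indexed sequence type of a
functional programming language.

An edit is described by a constant number of words, so one would like
to store $n$ versions in $O(n)$ words.  Bille and G{\o}rtz~\cite{BG}
achieved this, with optimal query time, for a version tree that is
given in advance.  Their work leaves open whether the same is possible
when the version tree changes.  We show that it is.  In fact, the time
bounds we obtain for all operations are those of Dietz's structure for
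a single string without any history~\cite{D89a}.

\subsection{Previous Work}

We use the word-RAM with words of $\Omega(\lg n)$ bits, where $\lg$ is
the binary logarithm and $n$ is the number of versions.  A symbol fits
in a word, and $m$ is the length of the version to which an operation
is applied.  The lower bounds we quote are for words of $\Theta(\lg
n)$ bits.

\paragraph{Static Case:}
For a fixed version tree, Bille and G{\o}rtz~\cite{BG} gave a
structure with $O(n)$ words and $O(\lg n / \lg \lg n)$ query time.
They use an Euler tour of the version tree to turn \op{access} into a
selection query on line segments, and answer that query with a tree of
polylogarithmic degree in which each segment costs $O(\lg \lg n)$ bits
per level.  They also proved that $\Omega(\lg n / \lg \lg n)$ query
time is necessary with $n \lg^{O(1)} n$ space, even when the version
tree is a path.  The proof is a reduction from \emph{range selection},
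the problem of returning the $k$-th smallest value of a subarray.  For
static range selection in linear space, $\Theta(\lg n / \lg \lg n)$
query time is the right answer, by the results of Brodal et
al.~\cite{BGJS} and of J{\o}rgensen and Larsen~\cite{JL11}.

\paragraph{Dynamic Case:}
Without persistence, Dietz~\cite{D89a} supports all operations in
$O(\lg m / \lg \lg m)$ amortized time, matching a lower bound of
Fredman and Saks~\cite{FS89}.  The usual route to persistence is to
copy the search path of a balanced tree, which takes $O(\lg m)$ time
and $\Theta(\lg m)$ words per edit.  Recent persistent string
structures, such as that of Kaneda et al.~\cite{KAI26}, which supports
a richer set of operations, pay the same logarithmic space per update.

The method of Driscoll et al.~\cite{DSST} makes a linked structure of
bounded in-degree fully persistent at the price of $O(1)$ amortized
words per modified field.  This gives search trees in linear space,
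but an edit changes the subtree sizes along a whole path.  In any
event, access through a persistent binary tree takes logarithmic time.
Simulating a faster word-RAM structure with persistent
arrays~\cite{D89b} multiplies its time by $\lg \lg n$, which again
gives $O(\lg n)$, and spends a word on every cell written.  We refer
to~\cite{BG} for more on these approaches.

Finally, one can regard the Euler tour as a dynamic point set and try
to adapt a geometric structure.  He, Munro and Nicholson~\cite{HMN}
support dynamic range selection in linear space with $O((\lg n / \lg
\lg n)^2)$ query and amortized update time, and He, Munro and
Zhou~\cite{HMZ} obtain bounds of the same order for path queries in
dynamic trees.  For general dynamic weighted range counting with
polylogarithmic update time, such a query time is
unavoidable~\cite{L12}.  To our knowledge, no online solution to our
problem has combined linear space with $o(\lg n)$ time.

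\subsection{Our Results}

In Section~\ref{sec:linear}, we describe a linear space structure for
an abstract problem, counting and selection in a \emph{versioned
  list}, with $O(\lg n / \lg \lg n)$ query time and amortized update
time.  Its starting point is the key idea of He et al.~\cite{HMN}.  In
a weight balanced tree of polylogarithmic degree, a node need not
store the objects below it.  It is enough to store, for each object,
the index of the child that contains it, and to keep full-size
counters only once per block of polylogarithmically many objects.

In~\cite{HMN}, each level of the tree costs $O(\lg n / \lg \lg n)$
time, because the counters change and positions are addressed by rank.
We bring this down to a constant.  An edit inserts two adjacent
objects of opposite sign into the Euler tour, so the counters of a
block \emph{never change} when an object is inserted.  Ranks do
change, so we replace them by pointers between levels, again stored
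only once per block.  Several ingredients are borrowed.  The Euler
tour view is from~\cite{D89b,BG}, the packed strings follow~\cite{HM10},
and the selection procedure is an adaptation of that of Brodal et
al.~\cite{BGJS}, which is also used in~\cite{HMN}.  The pointers are a
sparse form of incremental fractional cascading~\cite{IA87,MN90}.

In Section~\ref{sec:strings}, we solve the fully persistent string
problem in $O(n)$ words, with $O(\lg m / \lg \lg m)$ worst-case time
per query and amortized time per edit (Theorem~\ref{thm:strings}).
Leaves of the version tree may also be discarded.  We then add rank
and select queries over arbitrary alphabets
(Theorem~\ref{thm:rankselect}).

In Section~\ref{sec:apps}, we obtain linear space and $O(\lg n / \lg
\lg n)$ time for fully persistent order statistic sets, and for path
counting and path selection in a tree that grows by adding leaves.
The latter includes range selection in an append-only array.  For
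these restricted updates, we improve on the bounds of~\cite{HMN,HMZ}
by a factor of $\Theta(\lg n / \lg \lg n)$, and the selection time is
optimal.

\section{Linear Space Data Structure\label{sec:linear}}

A \emph{versioned list} consists of a list $E$ of \emph{items} and a
rooted tree of versions.  Each version other than the root is labelled
with an item and a sign, $+1$ or $-1$.  The \emph{multiplicity}
$\mu_v(e)$ is the sum of the signs of the versions labelled with $e$
on the path from the root to $v$, including $v$.  Initially $E$ is
empty and the root is the only version.  There are two updates and two
queries:

\begin{itemize}
\item $\op{create}(v,e)$ puts a new item into $E$ immediately after
  $e$ (at the front, if $e$ is nil), and gives $v$ a new child
  labelled with this item and $+1$;
\item $\op{change}(v,e,\delta)$ gives $v$ a new child labelled with
  the existing item $e$ and the sign $\delta$;
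\item $\op{count}(v,e)$ returns $\sum_{e' \le e} \mu_v(e')$, where
  items are compared by their order in $E$;
\item $\op{find}(\mu,k)$ returns the first item $e$ with $\sum_{e' \le
  e} \mu(e') \ge k$.  Here $\mu = \sum_{i=1}^{q} \epsilon_i \mu_{v_i}$
  is specified by $q \le 4$ versions $v_i$ and signs $\epsilon_i$.  We
  require that $\mu(e) \ge 0$ for all $e$, and that $1 \le k \le
  \sum_e \mu(e)$.
\end{itemize}

Until the proof of Theorem~\ref{thm:main}, we assume that there are at
most $N$ updates, where $N$ is known and exceeds a sufficiently large
constant.  For a small constant $\gamma > 0$, to be fixed later, let
\[
B = \lfloor \lg^{1/4} N \rfloor, \quad \Delta = 16B+3, \quad
s = \left\lfloor \frac{\gamma \lg N}{\lg \lg N} \right\rfloor, \quad
b = 4sB^2, \quad f = \left\lfloor \frac{\lg N}{24\Delta} \right\rfloor,
\]
and let $h$ be the least integer with $B^h > N$.  Both $h$ and $s$ are
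$\Theta(\lg N / \lg \lg N)$.  We will use the facts that $B \ge 4$,
$b \le 2^f$, $f = \Theta((\lg N)/B)$ and $B^3 \lg \lg N = o(\lg N)$.
In particular, $B^3 = O(s)$ and $B^3 = O(h)$.

The items are kept in a weight balanced B-tree~\cite{AV03}, $T$, in
the order of $E$.  One item may label very many versions, so we use a
variant in which nodes at all levels hold items.  The levels are
numbered from $1$, at the bottom, to $h$, at the root.  A node that
holds $d$ items has $2d+1$ \emph{slots}.  The even slots contain the
items.  The odd slots contain the children of the node, except at
level $1$, where they are empty \emph{gaps}.  Every item and node
records the node and slot that contain it.  The \emph{weight} of an
item is the number of versions it labels, and the weight of a node or
slot is the total weight of the items in its subtree.  Initially, $T$
is a path of $h$ nodes without items.

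Gaps and items alternate in the left-to-right order of $T$, so the
place of a new item corresponds to a unique gap.  We replace that gap
by three slots: a gap, the new item, and another gap.  Between
updates, every node at level $\ell$ has weight less than $B^\ell$.  To
maintain this, after each update we split, from the bottom up, every
node $u$ whose weight has reached $W = B^\ell$.  Let $z$ be the first
odd slot of $u$ such that slots $1,\ldots,z$ have total weight at
least $W/2$.  Odd slots have weight less than $W/B$, so $z > 1$.  The
slots before and after slot $z-1$ form two new nodes $u'$ and $u''$,
and the item $e$ in slot $z-1$ is \emph{promoted}: the slot of $u$ in
its parent is replaced by three slots containing $u'$, $e$ and $u''$.
This ends the \emph{life} of $u$.  The root never splits, as $B^h >
N$.

\begin{lemma}\label{lem:tree}
Every node has at most $\Delta$ slots, and has $O(B)$ different
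children during its life.  There are at most $4N/B^\ell$ splits at
level $\ell$.  The final weights of all the nodes that ever exist at
level $\ell$ sum to at most $5N$.
\end{lemma}

\begin{proof}
In a split, $u'$ has weight less than $W/2$, and $u''$ has weight less
than $W/2 + W/B \le 3W/4$.  Hence a new node receives at least $W/4$
updates before it splits.  An update increases the weight of at most
one node per level, which gives the bound on the number of splits.
The nodes of level $\ell$ that split have total final weight at most
$4N$, and the others at most $N$.

A node at level $1$ holds at most $B$ items.  For the higher levels,
list from left to right the nodes at level $\ell$ and the items held
above level $\ell$.  In this list nodes and items alternate, and the
items next to a node do not change during its life.  By the bounds
above, a node created by a split and the item promoted in that split
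have total weight at least $B^\ell/4$, and weights never decrease.
Now consider a node at level $\ell+1$ with $d \ge 1$ items.  Each of
its $d-1$ interior children was created by a split and lies between
two of these $d$ items.  Each item is next to two children, so $(d-1)
B^\ell/4 \le 2B^{\ell+1}$.  Thus $2d+1 \le \Delta$.  Finally, a node
acquires two new children only when one of its children splits.  This
also gives it two more slots, and it never loses a slot.  \qed
\end{proof}

We next linearize the version tree.  Each non-root version has two
\emph{events}: an \emph{opening} event, carrying its item and its
sign, and a \emph{closing} event, carrying its item and the opposite
sign.  The \emph{tour} lists all events in the order of a depth-first
traversal that visits younger children first.  A \emph{cut} is a
position between two consecutive events, or at either end.  The
\emph{cut of $v$} is the one just after the opening event of $v$, or
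the start of the tour if $v$ is the root.  The tour has two properties
on which everything else rests:

\begin{enumerate}
\item[(P1)] The signs of the events that carry $e$ and precede the cut
  of $v$ sum to $\mu_v(e)$.  Indeed, the versions that have been
  opened but not closed are exactly the non-root versions on the path
  to $v$.
\item[(P2)] Giving $v$ a new child inserts two adjacent events, with
  the same item and opposite signs, at the cut of $v$.
\end{enumerate}

For a node $u$ of $T$, let $L(u)$ be the subsequence of the tour
formed by the events whose items lie in the subtree of $u$.  Its
length is twice the weight of $u$, and every cut of the tour induces a
cut of $L(u)$.  The \emph{colour} of an event of $L(u)$ is the slot of
$u$ below which its item lies.  Thus, if slot $j$ contains the child
$u_j$, then $L(u_j)$ consists of the events of colour $j$ in $L(u)$.
We write $\lambda(u)$ for the final length of $L(u)$.  By
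Lemma~\ref{lem:tree}, the values $\lambda(u)$ sum to at most $10N$ at
each level.

\subsection{Space Efficient Event Sequences\label{sec:sequences}}

As in~\cite{HMN}, we can afford only $O(\lg \lg N)$ bits per event at
each level.  So $L(u)$ records the colour and the sign of each event,
but neither its item nor its version.

\paragraph{Chunks and Blocks:}
We divide $L(u)$ into \emph{chunks} of at most $2s$ events, and group
consecutive chunks into \emph{blocks} of at most $2B^2$ chunks.  Each
chunk has at least $s$ events, unless it is the only chunk of $L(u)$,
and each block has at least $B^2$ chunks, unless it is the only block.
A block therefore has at most $b$ events, and at least $b/4$ unless it
is the only one.  During an update, a chunk may briefly have two extra
events, and a block one extra chunk.  Chunks and blocks are split, but
never merged.  Node $u$ thus ends its life with at most $1 +
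\lambda(u)/s$ chunks and at most $1 + \lambda(u)/(sB^2)$ blocks.

A chunk is a packed string that gives, for each event, its colour, its
sign, and a \emph{name} in $[1..2s+2]$.  Names are distinct within a
chunk, and do not change when other events are inserted.  A chunk also
stores a pointer to its block and its index in that block.  The blocks
form a doubly linked list, whose first block is known to $u$.  A block
stores an array of pointers to its chunks, which grows by doubling,
and a packed \emph{directory}.  For each chunk and each colour, the
directory gives the number of events and the sum of their signs.

We represent a cut of $L(u)$ by a pair $(\beta,r)$, where $r$ is the
number of events of block $\beta$ before the cut.  A cut between two
blocks has two representations, and either may be used.  Let
$D_j(\beta,r)$ be the sum of the signs of the events of colour at most
$j$ among the first $r$ events of $\beta$.

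\begin{lemma}\label{lem:block}
Using tables of $O(\sqrt{N})$ words, which can be built in $O(N)$
time, each of the following takes $O(1)$ time in a block $\beta$:
\begin{enumerate}
\item[(a)] return the length of $\beta$, or convert between the
  position of an event in $\beta$ and its chunk and name;
\item[(b)] count the events of a given colour among the first $r$
  events of $\beta$;
\item[(c)] return all the values $D_j(\beta,r)$ as a packed vector;
\item[(d)] insert an event into a chunk, at a given position of
  $\beta$, give it an unused name, and update the directory.
\end{enumerate}
The directory can be computed from the chunks in $O(B^3)$ time.
\end{lemma}

\begin{proof}
An event takes $O(\lg \lg N)$ bits, so we can fix $\gamma$ such that a
chunk takes at most $\frac14 \lg N$ bits.  A directory has $O(B^3)$
entries of $O(\lg \lg N)$ bits, and hence $o(\lg N)$ bits in all.  For
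any position, the directory determines the chunk containing it, the
offset in that chunk, and the contribution of the preceding chunks to
(a)--(c).  The remaining contribution is determined by that one chunk.
Likewise, (d) changes only one chunk and the directory.  Each
operation is therefore composed of a constant number of functions,
including the addition of two packed vectors, whose arguments have at
most $\frac12 \lg N$ bits and whose values have $O(1)$ words.  We
tabulate these functions, spending $\lg^{O(1)} N$ time per entry.  A
directory is computed with one lookup per chunk and colour.  \qed
\end{proof}

Below, a \emph{lookup} always refers to one of a constant number of
tables of this kind.

\paragraph{Base Counts:}
For each slot $j$, a block $\beta$ stores the \emph{base count}
$P_j(\beta)$.  This is the sum of the signs of the events of colour at
most $j$ in the blocks before $\beta$.  By (P1), if the cut of $v$
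induces the cut $(\beta,r)$ of $L(u)$, then
\begin{equation}\label{eq:prefix}
P_j(\beta) + D_j(\beta,r) \;=\;
\sum_{e \text{ below slots } 1,\ldots,j \text{ of } u} \mu_v(e).
\end{equation}
Following~\cite{BGJS}, we store the base counts a second time, in
\emph{sections}.  For each multiple $t$ of $f$ with $0 \le t \le \lg
N$, section $t$ is the packed vector of the values $\lfloor P_j(\beta)
/ 2^t \rfloor \bmod 2^{3f}$.  A section takes at most $3f\Delta \le
\frac18 \lg N$ bits, so two sections can be added or subtracted, entry
by entry modulo $2^{3f}$, with one lookup.  A block has $O(B)$
sections, and they can be computed from its base counts in $O(B^2)$
time.

\paragraph{Anchors:}
A \emph{bookmark} is a record that identifies an event of some $L(u)$
by its chunk and its name.  Each chunk keeps its bookmarks in a doubly
linked list, so that they can be corrected when it splits.  Every
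non-root version has a bookmark to its opening event in the sequence
of the root of $T$.  By Lemma~\ref{lem:block}(a), this gives us the
cut of the version in $O(1)$ time.

Let slot $j$ of $u$ contain a child $u_j$.  The \emph{$j$-anchor} of a
block $\beta$ of $L(u)$ is the last event of colour $j$ in the blocks
before $\beta$, or nil if there is none.  The blocks with a given
$j$-anchor are consecutive, and we call them a \emph{$j$-group}.  Each
$j$-group has a record containing a bookmark to the copy of its anchor
in $L(u_j)$, or nil.  Each block points to the record of its
$j$-group, for each such $j$.  There are no other bookmarks, so each
event of each sequence has at most one.

\begin{lemma}\label{lem:descend}
Given a cut of $L(u)$ and a child $u_j$ of $u$, we can find the
induced cut of $L(u_j)$ in $O(1)$ time.
\end{lemma}

\begin{proof}
Let the cut be $(\beta,r)$, and let $x$ be the number of events of
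colour $j$ among the first $r$ events of $\beta$.  We use the bookmark
of the $j$-anchor of $\beta$ to find the cut just after that anchor in
$L(u_j)$.  If the anchor is nil, we take the start of $L(u_j)$.  The
required cut is $x$ events further on.  Since $x = O(b)$, and every
block of $L(u_j)$ has at least $b/4$ events unless it is the only one,
we pass $O(1)$ blocks on the way.  Each step takes $O(1)$ time by
Lemma~\ref{lem:block}.  \qed
\end{proof}

The update algorithm will never merge two groups, and will reuse the
bookmark of a group when its anchor changes.  With this in mind we can
bound the space, without even reclaiming the memory of nodes that have
split.

\begin{lemma}\label{lem:space}
In total, $O(N)$ words are allocated during $N$ updates.
\end{lemma}

\begin{proof}
Consider a node $u$.  Its slots take $O(B)$ words.  Each chunk
accounts for $O(1)$ words, including its share of the pointer arrays.
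Each block takes $O(B)$ words for its directory, base counts, sections
and group pointers.  For each of the $O(B)$ children that $u$ ever
has, the number of group records and bookmarks is at most the final
number of blocks of $u$.  Altogether, $u$ accounts for $O(B +
\lambda(u)/s)$ words.  By Lemma~\ref{lem:tree}, the nodes that ever
exist at level $\ell$ account for $O(B + NB/B^\ell + N/s)$ words.
Summing over the levels gives $O(hB + N + hN/s) = O(N)$.  The tables,
the records of items and versions, and one reusable work array take
$O(N)$ further words.  \qed
\end{proof}

\subsection{Answering Queries\label{sec:queries}}

To answer $\op{count}(v,e)$, we obtain the path from the root of $T$
to $e$ by following parent pointers.  We carry the cut of $v$ down
this path using Lemma~\ref{lem:descend}.  Where the path continues
into the child in slot $j$, we add the value~(\ref{eq:prefix}) for
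$j-1$, which is $0$ if $j = 1$.  At the node holding $e$, we add the
value for the slot of $e$.  This takes $O(h)$ time.

To answer $\op{find}(\mu,k)$, we descend from the root with the cuts
of all $q$ versions.  At a node $u$, let these cuts be
$(\beta_i,r_i)$, and define $C_0 = 0$ and
\[
C_j = \sum_{i=1}^{q} \epsilon_i \bigl( P_j(\beta_i) + D_j(\beta_i,r_i) \bigr).
\]
By~(\ref{eq:prefix}), $C_j$ is the total of $\mu$ over the first $j$
slots, so these values are non-decreasing.  Any one of them can be
computed in $O(1)$ time.  Let $K \le 4N$ be the last of them.  We
maintain $1 \le k \le K$, and look for the least $j^*$ with $C_{j^*}
\ge k$.  If slot $j^*$ contains an item, that item is the answer.
Otherwise it contains a child, since a gap contributes nothing.  We
then subtract $C_{j^*-1}$ from $k$ and move to this child, where the
new value of $K$ is $C_{j^*} - C_{j^*-1}$.

\paragraph{Choosing a Slot:}
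Let $t \ge 0$ be the least multiple of $f$ with $K < 2^{t+2f}$.  As
$K$ never increases, keeping track of $t$ costs $O(B)$ time over the
whole query.  If $t = 0$, we combine section $0$ of each $\beta_i$
with the vectors of Lemma~\ref{lem:block}(c), and obtain all the $C_j$
modulo $2^{3f}$ with $O(1)$ lookups.  These are the exact values,
since $0 \le C_j < 2^{2f}$, and one more lookup gives $j^*$.

Now let $t \ge f$.  By minimality $2^{t+f} \le K$, so $t \le \lg N$
and section $t$ is stored.  Define
\[
A_j = \sum_{i=1}^{q} \epsilon_i \lfloor P_j(\beta_i)/2^t \rfloor
\qquad\text{and}\qquad \kappa = \lfloor k/2^t \rfloor .
\]
Since $|D_j(\beta_i,r_i)| \le b \le 2^t$, each of the at most four
terms has error at most $2$, and so
\begin{equation}\label{eq:error}
| A_j - C_j/2^t | \le 8 .
\end{equation}
In particular $-8 \le A_j \le 2^{2f}+8$, so $A_j$ is determined by its
residue modulo $2^{3f}$.  The sections give all these residues with
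$O(1)$ lookups.  A further lookup gives the last slot $j^-$ with
$A_{j^-} < \kappa - 8$, and the first slot $j^+$ with $A_{j^+} >
\kappa + 8$.  If the former does not exist we set $j^- = 0$, and if
the latter does not exist we let $j^+$ be the last slot.
By~(\ref{eq:error}), we have $C_{j^-} < k \le C_{j^+}$, and thus $j^-
< j^* \le j^+$.  Using exact values, we test in $O(1)$ time whether
$j^*$ is $j^-+1$ or $j^+$.  If it is neither, we call $u$ \emph{slow},
and find $j^*$ in $O(B)$ time by computing every $C_j$.

\paragraph{Counting Slow Nodes:}
At a slow node, $j^- < j^*-1$ and $j^* < j^+$.  The choice of $j^-$
and $j^+$ then gives $A_{j^*-1} \ge \kappa - 8$ and $A_{j^*} \le
\kappa + 8$.  By~(\ref{eq:error}), the next value of $K$ is
\[
C_{j^*} - C_{j^*-1} \;\le\; 32 \cdot 2^t \;\le\; K / 2^{f-5} .
\]
Since $1 \le K \le 4N$ throughout, a query meets at most $\lg(4N) /
(f-5) = O(B)$ slow nodes.  Together they cost $O(B^2) = O(h)$ time,
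and every other node costs $O(1)$.  We have proved:

\begin{lemma}\label{lem:query}
The queries \op{count} and \op{find} take $O(\lg N / \lg \lg N)$ time
in the worst case.
\end{lemma}

\subsection{Handling Updates\label{sec:updates}}

We first treat changes to the shape of $T$, and then the insertion of
events.  When a node splits, the sequence of its parent may be $B$
times longer than its own.  We therefore process the parent a chunk at
a time.

\begin{lemma}\label{lem:recolour}
Suppose that an odd slot $j$ of a node $p$ is replaced by three slots,
and that we are given, in order, the new colours of the $g$ events of
$L(p)$ that had colour $j$.  The chunks, directories, base counts and
sections of $p$ can be updated in $O(g + B^3 + |L(p)|/B)$ time.  All
bookmarks into $L(p)$, and the groups of the other slots, remain
valid.
\end{lemma}

\begin{proof}
In each chunk, one lookup adds $2$ to all colours greater than $j$.
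We list the events of colour $j$ in the old chunk, with one lookup
each, and write their new colours.  Then we visit the blocks from left
to right.  In each we recompute the directory, derive the base counts
from those of the previous block and its directory, recompute the
sections, and renumber the group pointers.  This takes $O(B^3)$ time
per block.  The total is $O(g + (1 + |L(p)|/s) + B^3 (1 +
|L(p)|/(sB^2)))$, which is within the bound because $B^2 = O(s)$.  No
event changes its chunk or its name.  \qed
\end{proof}

\begin{lemma}\label{lem:split}
A node at level $\ell$ can be split in $O(B^\ell + B^3)$ time.
\end{lemma}

\begin{proof}
Let $u$ be the node, $p$ its parent, $j$ its slot in $p$, and $W =
B^\ell$.  We unpack the $2W$ events of $L(u)$.  Counting colours gives
the weight of every slot, and hence the slot $y$ of the promoted item.
The events of colour less than $y$ form $L(u')$.  Those of colour
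greater than $y$, with $y$ subtracted from their colours, form
$L(u'')$.  We build the chunks and blocks of these two sequences from
scratch, with their directories, base counts and sections, in $O(W +
B^3(1 + W/(sB^2))) = O(W + B^3)$ time.  Slot numbers and parent
pointers are corrected in $O(B)$ time.

The $i$-th event of colour $j$ in $L(p)$ is the $i$-th event of
$L(u)$.  Its new colour in $L(p)$ is $j$, $j+1$ or $j+2$, according to
whether its colour in $L(u)$ is less than, equal to, or greater than
$y$.  Since $|L(p)| \le 2BW$, Lemma~\ref{lem:recolour} updates $p$ in
$O(W + B^3)$ time.

It remains to build the groups of $p$ for its children $u'$ and $u''$,
and the groups of $u'$ and $u''$ for all of their children.  For a
node $x$ and a child $x_i$, we first drop any old bookmarks into
$L(x_i)$; they belonged to groups of $u$.  We then scan the blocks of
$L(x)$ and the events of $L(x_i)$ in parallel.  The directories say
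how many events of colour $i$ each block has, which identifies the
groups and their anchors.  The time is linear in $|L(x_i)|$ plus the
number of blocks of $x$.  For $p$ this is $O(W)$.  For $u'$ and $u''$
it sums, over their $O(B)$ children, to $O(W + B(1 + W/(sB^2))) = O(W
+ B)$.

The chunks and blocks of the children of $u$ are not altered, and the
bookmarks into $L(p)$ stay valid.  Hence no other node is affected.
\qed
\end{proof}

\paragraph{Inserting a Version:}
Consider an update that gives $v$ a new child.  For
$\op{create}(v,e)$, we first find the gap that follows $e$, by taking
the next slot and then descending through first slots.  If $e$ is nil,
we descend through first slots from the root.  We put the new item
into this gap, using Lemma~\ref{lem:recolour} with $g = 0$.  A
sequence at level $1$ has at most $2B$ events, so this takes $O(h +
B^3) = O(h)$ time.

For both kinds of update, we now take the path from the root of $T$ to
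the node holding the item of the new version.  Using
Lemma~\ref{lem:descend}, we compute and save the cut induced by $v$ at
each node of this path.  We process these nodes from the bottom up.
Let $u$ be the current node, $(\beta,r)$ its saved cut, and $j$ the
slot below which the item lies.

\begin{enumerate}
\item \emph{Insert the events.}  We insert the two new events, with
  colour $j$, next to each other in one chunk of $\beta$, at the saved
  cut.  This is correct by (P2).  The events lie in the same block and
  their signs cancel, so no base count or section changes.

\item \emph{Repair the anchors.}  No anchor changes if slot $j$
  contains an item, if $\beta$ is the last block, or if $\beta$ has an
  event of colour $j$ after the new pair.  Otherwise, let $\beta^+$ be
  the block after $\beta$.  The new closing event becomes the
  $j$-anchor of $\beta^+$ and of the later blocks in the $j$-group of
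  $\beta^+$, and of no other block.  If $\beta$ belongs to this group
  too, we first \emph{divide} the group between $\beta$ and $\beta^+$.
  To do so, we walk outwards in both directions in lockstep until one
  side of the group ends, and give the blocks on that side a new
  record.  The left part keeps the old anchor.  In either case, we set
  the bookmark of the group of $\beta^+$ to the new closing event of
  $L(u_j)$, whose location we know from processing $u_j$.

\item \emph{Split the chunk.}  If the chunk now has more than $2s$
  events, we split it into two halves.  We move its $O(s)$ bookmarks
  to the proper halves, and recompute the pointer array, chunk indices
  and directory of $\beta$.  This takes $O(s + B^3) = O(s)$ time.

\item \emph{Split the block.}  If $\beta$ now has $2B^2+1$ chunks, we
  split it into $\beta_1$ and $\beta_2$, with $B^2$ and $B^2+1$
  chunks.  Block $\beta_1$ inherits the base counts and groups of
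  $\beta$.  We recompute both directories, and derive the base counts
  and sections of $\beta_2$.  For each child $u_i$ there are three
  cases.  If $\beta_1$ has no event of colour $i$, then $\beta_2$
  joins the $i$-group of $\beta_1$.  If $\beta_1$ has such an event,
  $\beta_2$ has none, and $\beta_2$ is not the last block, then
  $\beta_2$ joins the $i$-group of the next block.  Otherwise
  $\beta_2$ forms a new group.  Its anchor is the last event of colour
  $i$ in $\beta_1$, which we locate in $L(u_i)$ by applying
  Lemma~\ref{lem:descend} to the end of $\beta_1$.  This step takes
  $O(B^3)$ time.
\end{enumerate}

These steps do not alter the sequences above $u$, so the cuts saved
for those sequences remain valid.  After processing the root, we
create the bookmark of the new version.  Finally, we increase the
weights along the path, and perform the required splits from the
bottom up using Lemma~\ref{lem:split}.  We can now state the main
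result of this section.

\begin{theorem}\label{thm:main}
A versioned list with $n$ versions can be maintained deterministically
in $O(n)$ words, so that \op{count} and \op{find} take $O(\lg n / \lg
\lg n)$ worst-case time, and \op{create} and \op{change} take $O(\lg n
/ \lg \lg n)$ amortized time.
\end{theorem}

\begin{proof}
For known $N$, Lemmas~\ref{lem:space} and~\ref{lem:query} give the
space and the query time.  We show that $N$ updates take $O(Nh)$ time.
Apart from splitting chunks, blocks and nodes, and dividing groups, an
update takes $O(h)$ time.

During its life, a node $u$ sees at most $\lambda(u)/s$ chunk splits
and at most $\lambda(u)/(sB^2)$ block splits.  These cost
$O(\lambda(u))$ in total.

For the divisions, fix $u$ and one of its children, and let $y$ be the
final number of blocks of $u$.  If $y = 1$ there are no divisions, so
let $y \ge 2$.  Let $\Phi = \sum_G |G| \lg |G|$, where $G$ ranges over
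the groups of $u$ for this child and $|G|$ counts blocks.  When the
groups are built we have $\Phi \le y \lg y$, and each block split
increases $\Phi$ by at most $\lg y + 2$.  Dividing a group into parts
of sizes $g_1 \le g_2$ takes $O(g_1)$ time, and decreases $\Phi$ by at
least $g_1 \lg ((g_1+g_2)/g_1) \ge g_1$.  The divisions thus cost $O(y
\lg y) = O((y-1) \lg N)$.  Node $u$ has $O(B)$ children during its
life, and $y - 1 \le \lambda(u)/(sB^2)$.  Hence all divisions at $u$
cost
\[
O\!\left( \frac{\lambda(u) \lg N}{sB} \right) = O(\lambda(u)).
\]
The values $\lambda(u)$ sum to at most $10N$ per level, so the costs
so far total $O(Nh)$.  By Lemmas~\ref{lem:tree} and~\ref{lem:split},
the node splits cost
\[
\sum_{\ell=1}^{h} \frac{4N}{B^\ell} \cdot O(B^\ell + B^3)
= O(Nh + NB^2) = O(Nh).
\]

To remove the assumption that $N$ is known, we keep a log of the
updates, referring to versions and items by serial number.  While $n$
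is below a suitable constant, we answer queries from the log by brute
force.  From then on, whenever the number of updates reaches $N$, we
double $N$, build new tables, and replay the log into a new structure.
We always have $N = \Theta(n)$, and the time and space of the
successive structures form geometric series.  \qed
\end{proof}

\section{Persistent Strings\label{sec:strings}}

We now return to strings.  Let $\tau(m) = \lg(m+4) / \lg \lg(m+4)$,
which is $\Theta(\lg m / \lg \lg m)$ for large $m$.

\begin{theorem}\label{thm:strings}
A fully persistent string with $n$ versions can be maintained
deterministically in $O(n)$ words.  On a version of length $m$,
\op{access} takes $O(\tau(m))$ worst-case time, and an insertion,
deletion or replacement takes $O(\tau(m))$ amortized time.  A leaf of
the version tree can be discarded in $O(\tau(n))$ amortized time.
\end{theorem}

\begin{proof}
We first obtain $O(\tau(n))$ time for queries and edits.  We use a
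versioned list in which every item stores a symbol and all
multiplicities are $0$ or $1$.  The invariant is that $S(v)$ is spelt
by the items $e$ with $\mu_v(e) = 1$, in the order of $E$.  Then $e =
\op{find}(\mu_v,i)$ is the item at position $i$ of $S(v)$, which
answers \op{access}.  To delete position $i$, we call
$\op{change}(v,e,-1)$.  To insert a symbol after position $i$, we call
$\op{create}(v,e)$, with $e$ nil if $i = 0$, and store the symbol in
the new item.  That item has multiplicity $0$ in all older versions,
so their strings are unaffected.  A replacement is a deletion followed
by an insertion.  Theorem~\ref{thm:main} gives the bounds, and we call
this the \emph{basic structure}.

To replace $\tau(n)$ by $\tau(m)$, we use the familiar device of
occasionally storing a full copy.  We partition the edges of the
version tree into connected \emph{clusters}.  A cluster with topmost
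version $v_0$ has \emph{scale} $M = |S(v_0)| + 64$.  It has its own
basic structure, built by inserting the symbols of $S(v_0)$ and then
replaying the edits of the cluster from the top down.  Every version
stores its edit, and points to its copy in one of the clusters that
contain it.  Queries on the version are answered there, and new edges
below it are added there.  Initially there is one cluster, containing
only the root.

As soon as a cluster has $k \ge M/8$ edges, we replace it by two
clusters with at most $2k/3$ edges each.  To find them, take a
centroid of the cluster.  Each branch at the centroid has at most
$(k+1)/2 \le 2k/3$ edges.  If some branch has at least $k/3$ edges, it
forms the first cluster.  Otherwise, we collect branches until we
first have at least $k/3$ edges.  The remaining branches form the
second cluster.  We read the two topmost strings from the old basic
structure, build the two new ones, and redirect the versions involved.

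A cluster never has more than $M/8+1$ edges, so each of its versions
$v$ satisfies
\[
7M/8 - 1 \;\le\; |S(v)| + 64 \;\le\; 9M/8 + 1 .
\]
Its basic structure receives $O(M)$ updates in all.  A query on a
version of length $m$ therefore takes $O(\tau(M)) = O(\tau(m))$ time.
Moreover, the whole life of the cluster, including its construction
and its splitting, costs $O(M\tau(M))$ time and $O(M)$ words.

When a cluster of scale $M$ splits, each new cluster has scale $M'$
between $7M/8-1$ and $9M/8+1$, and has at most $M/12 + 2/3$ edges.
Since $M \ge 64$, the number of edits it must receive before splitting
is at least
\[
\frac{M'}{8} - \frac{M}{12} - \frac23 \;\ge\;
\frac{5M}{192} - \frac{19}{24} \;\ge\; \frac{M}{100} \;=\; \Omega(M').
\]
The initial cluster costs $O(1)$ and receives eight edits before
splitting.  Thus, every cluster that splits has received a number of
edits proportional to its scale $M$, each on a version whose length
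$m$ satisfies $m + 64 = \Theta(M)$.  We charge the whole cost of the
two new clusters to those edits.  Each edit is charged at most once,
for $O(\tau(m))$ time and $O(1)$ words.

Finally, to discard a version that has no remaining children, we mark
it.  When the marked versions outnumber the others, we release the
whole structure and replay the edits of the unmarked versions in order
of creation.  This reproduces their strings, because all ancestors of
an unmarked version are unmarked.  It costs $O(\tau(n))$ per discarded
version, and keeps the space linear in the number of versions that
remain.  \qed
\end{proof}

Since $m \le n$, the lower bound of Bille and G{\o}rtz~\cite{BG} shows
that no structure with $n \lg^{O(1)} n$ space has query time
$o(\tau(m))$, whatever its update time.

Two further queries are standard for strings.  The query
$\op{rank}_c(v,i)$ counts the occurrences of the symbol $c$ in
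$S(v)[1..i]$, and $\op{select}_c(v,j)$ returns the position of the
$j$-th occurrence of $c$ in $S(v)$.  To support them, we use two known
structures, neither of which is persistent.

\begin{lemma}[\cite{AT07}]\label{lem:pred}
A set of $n$ word-size integers can be maintained deterministically in
$O(n)$ words, with insertions and predecessor queries in $O(\sqrt{\lg
  n / \lg \lg n})$ worst-case time.
\end{lemma}

\begin{lemma}[\cite{MN15}]\label{lem:ephemeral}
A string of length at most $N$ over the alphabet $[1..N]$ can be
maintained in $O(N)$ words, with insertions, \op{rank} and \op{select}
in $O(\lg N / \lg \lg N)$ time.
\end{lemma}

\begin{theorem}\label{thm:rankselect}
A fully persistent string with $n$ versions, over an alphabet of
word-size integers, can be maintained in $O(n)$ words, so that
\op{access}, \op{rank} and \op{select} take $O(\lg n / \lg \lg n)$
worst-case time, and edits take $O(\lg n / \lg \lg n)$ amortized time.
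\end{theorem}

\begin{proof}
Using Lemma~\ref{lem:pred}, we number the symbols in order of first
appearance.  With the doubling scheme of Theorem~\ref{thm:main}, we
may then assume that they lie in $[1..N]$, for some $N = \Theta(n)$.
Let $I_1$ be the basic structure of Theorem~\ref{thm:strings}, and let
$E$ be its list.  We add three components.
\begin{itemize}
\item The string $X$ of the symbols of all items of $E$, stored using
  Lemma~\ref{lem:ephemeral}.
\item A versioned list $I_2$ with the same versions, items and labels
  as $I_1$, but with a different order $E'$, which we also keep as a
  doubly linked list.  In $E'$, the items with a given symbol are
  consecutive, and appear in the same relative order as in $E$.
\item A versioned list $I_3$ with order $E$, in which each new item is
  created from the latest version.  All items have multiplicity $1$ in
  that version, so \op{count} and \op{find} convert between an item
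  and its position in $X$.
\end{itemize}
Fix a symbol $c$, and let $e_y$ be the $y$-th item of $E$ with symbol
$c$.  Using $X$ and $I_3$, we can find $e_y$ given $y$.  We can also
find, given any item $e$, the number $y(e)$ of items with symbol $c$
up to and including $e$ in $E$.

Suppose that an edit creates an item with symbol $c$ after the item
$e$ in $E$, and let $y = y(e)$, or $y = 0$ if $e$ is nil.  If $y \ge
1$, we place the new item immediately after $e_y$ in $E'$.  Otherwise
we place it immediately before $e_1$, or at the front if $c$ is a new
symbol.  We then update $X$ and $I_3$.  A deletion is simply repeated
in $I_2$.

For a query on version $v$, with a symbol $c$ that occurs in $X$, let
$z$ be the value of \op{count} in $I_2$ for $v$ and the item before
$e_1$ in $E'$.  If there is no such item, let $z = 0$.  To answer
$\op{rank}_c(v,i)$, we compute $e = \op{find}(\mu_v,i)$ in $I_1$ and
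$y = y(e)$.  The answer is $0$ if $y = 0$, and otherwise it is
$\op{count}(v,e_y) - z$, evaluated in $I_2$.  To answer
$\op{select}_c(v,j)$, where $j \le \op{rank}_c(v,|S(v)|)$, we compute
$e = \op{find}(\mu_v,z+j)$ in $I_2$, and return $\op{count}(v,e)$ in
$I_1$.  Every operation makes $O(1)$ calls to the components.  \qed
\end{proof}

\section{Ordered Sets and Growing Trees\label{sec:apps}}

If the items are integer keys in sorted order, a versioned list
becomes a persistent dictionary with order statistics.  Combining
several versions in one \op{find} also lets us query paths in a tree
with weighted nodes.  A \emph{path counting} query asks how many nodes
on the path between two given nodes have weights in a given range.  A
\emph{path selection} query asks for the $k$-th smallest weight on
that path.

\begin{theorem}\label{thm:apps}
For word-size integer keys and weights, the following can be
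maintained deterministically in $O(n)$ words after $n$ updates, with
$O(\lg n / \lg \lg n)$ worst-case query time and $O(\lg n / \lg \lg
n)$ amortized update time:
\begin{enumerate}
\item[(a)] a fully persistent set, under insertions and deletions in
  any version, with queries for the number of keys of a version that
  are at most a given value, and for its $k$-th smallest key;
\item[(b)] a tree with weighted nodes, under the addition of leaves,
  with path counting and path selection queries.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $E$ is the sorted list of the distinct integers seen so
far, which we also store using Lemma~\ref{lem:pred}.  To add a copy of
an integer to a version, we call \op{change} if the integer is already
in $E$, and otherwise call \op{create} at its predecessor.

For (a), $\mu_v$ is the indicator function of the set in version $v$.
Membership is tested with two calls to \op{count}, and deletion is
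\op{change} with sign $-1$.  The first query is \op{count} at the last
item not exceeding the given value, and the second is \op{find}.

For (b), each node of the tree is a version, obtained from its parent
by adding a copy of its weight.  The root of the tree is a child of
the empty version.  Cole and Hariharan~\cite{CH05} maintain a tree in
linear space, with $O(1)$ worst-case time for adding a leaf and for
finding a lowest common ancestor.  Given nodes $x$ and $y$, let $z$ be
their lowest common ancestor, and let $z'$ be the parent of $z$ in the
version tree.  Then $\mu = \mu_x + \mu_y - \mu_z - \mu_{z'}$ gives the
multiplicity of each weight on the path from $x$ to $y$, and in
particular is non-negative.  Path selection is $\op{find}(\mu,k)$.
Path counting takes two predecessor queries and at most eight calls to
\op{count}.  \qed
\end{proof}

When the tree is a path, part (b) supports range selection in an array
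to which values are appended.  The selection time is optimal for
$n \lg^{O(1)} n$ space, even for static arrays~\cite{JL11}.

\section{Concluding Remarks}

Full persistence costs only a constant factor in time, and a constant
number of words per edit, for strings under single-symbol edits.  The
reason is that a new version adds two cancelling events to the tour,
which leaves the sampled counters of a structure in the style
of~\cite{HMN} unchanged.  Some questions remain.  Our update bounds
are amortized over the entire sequence of edits, on all versions
together, and we do not know how to make them worst-case.  The lower
bounds show that the query time is optimal, but they do not exclude
faster edits at the same query time.  The static structure of Bille
and G{\o}rtz~\cite{BG} also extracts a substring in constant
additional time per symbol, which we have not attempted here.
Finally, our method depends on all versions agreeing on the order of
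their common items, so it does not extend to edits that move or copy
substrings.

\end{document}
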